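# The sixteen generators of the automorphism group of the Fermat quartic, without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keum, Oguiso and Yu proved by computer that sixteen explicit automorphisms of finite order generate the automorphism group of the complex Fermat quartic. We give a proof that can be checked by hand, and show that one of the sixteen can be omitted.

## 1. The theorem

Let $X$ be the surface $x_0^4+x_1^4+x_2^4+x_3^4=0$, with hyperplane class $h$. Put $\xi=e^{2\pi\sqrt{-1}/8}$. For odd $i,j$ mod 8, $X$ contains the lines

$$L_{ij}:\ x_0=\xi^ix_1,\ x_2=\xi^jx_3,\qquad M_{ij}:\ x_0=\xi^ix_2,\ x_1=\xi^jx_3,\qquad N_{ij}:\ x_0=\xi^ix_3,\ x_1=\xi^jx_2.$$

It also contains the conics $R_1=h-L_{77}-N_{13}$, $R_2=h-M_{57}-N_{13}$, $R_3=h-M_{33}-N_{33}$ and $R_4=h-L_{11}-M_{33}$.

Let $g_1(x)=(\sqrt{-1}x_1:x_2:x_3:x_0)$ and $g_2(x)=(x_1:x_0:x_2:x_3)$. For $i\ge3$, let $g_i$ be the involution $P\mapsto C+C'-P$ of the elliptic fibration with fibre $Z$ and sections $C,C'$ below. If one section is listed, then $C'=C$.

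| $i$ | $Z$ | sections |
|---|---|---|
| 3 | $N_{77}+M_{33}+L_{33}+N_{71}$ | $L_{71},N_{37}$ |
| 4 | $N_{53}+M_{17}+M_{37}+L_{37}$ | $L_{11}$ |
| 5 | $3L_{13}+2(L_{73}+L_{17}+M_{57})+M_{73}+M_{31}+L_{35}$ | $L_{51}$ |
| 6 | $M_{33}+L_{11}+L_{13}+M_{71}+N_{35}+L_{77}$ | $N_{77},M_{37}$ |
| 7 | $M_{71}+M_{31}+N_{13}+N_{11}+M_{55}+L_{55}+M_{77}$ | $L_{13}$ |
| 8 | $2(L_{11}+M_{77})+L_{13}+M_{33}+M_{17}+M_{75}$ | $L_{73}$ |
| 9 | $L_{35}+M_{13}+N_{57}+M_{75}+L_{53}+N_{11}$ | $L_{37}$ |
| 10 | $2(N_{11}+L_{53}+M_{75})+N_{17}+N_{71}+L_{75}+M_{77}$ | $L_{37}$ |
| 11 | $2(L_{75}+L_{55}+L_{51}+M_{37})+L_{77}+N_{15}+M_{35}+M_{57}$ | $L_{17}$ |
| 12 | $N_{13}+M_{31}+M_{35}+N_{71}+M_{53}+M_{13}$ | $N_{15}$ |
| 13 | $M_{51}+N_{15}+N_{55}+L_{71}+M_{35}+M_{75}+N_{31}+L_{55}+L_{15}$ | $M_{53}$ |
| 14 | $M_{37}+N_{55}+N_{15}+L_{57}+M_{71}+M_{75}+N_{31}+L_{11}+L_{15}$ | $M_{17}$ |
| 15 | $2(N_{75}+M_{31}+L_{75})+M_{13}+L_{15}+R_1+R_2$ | $L_{57}$ |
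| 16 | $2(M_{55}+L_{33}+N_{35})+L_{55}+N_{15}+R_3+R_4$ | $N_{53}$ |

**Theorem.** *The fifteen automorphisms $g_i$ with $i\ne11$ generate $\operatorname{Aut}(X)$. In particular, $g_1,\dots,g_{16}$ do.*

**Previous work.** The second assertion is the main theorem of Keum–Oguiso–Yu [KOY], and theirs is the only proof I know. They pass to an overlattice of index two of $\mathrm{NS}(X)$, for which Keum and Kondō [KK] had found a fundamental chamber. By computer they then enumerate $2^{18}$ cosets, obtain 19361 matrices, and shorten this list by searching for words.

**What is new.** We use the same overlattice and chamber, but replace the computation by an argument on the Petersen graph. The numerical checks that remain are sums and inner products of vectors printed below. The redundancy of $g_{11}$ is also new.

The Petersen description of the chamber is Shimada's [Sh]. The moves of §4 are those of Reeder's puzzle [R]. Lemma 11 is a form of Janssen's theorem on transvections [J], which we reprove.

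**Plan.** The 48 lines form the singular fibres of two genus one fibrations. We show that our group is transitive on fibrations of this kind. Sections 4–6 join those lying in one "tile" of the positive cone. Section 7 shows that tiles meet along nine kinds of wall, and that the generators cross each kind.

## 2. Coordinates

The lattice $S=\mathrm{NS}(X)$ is spanned by the lines and has rank 20 and discriminant $-64$ [SSL]. The transcendental lattice is $\langle8\rangle^2$. A *root* is a lattice vector of norm $-2$, and $r_\alpha$ is the reflection in $\alpha$. Let $W$ be the Weyl group of $S$, and put

$$G=W\rtimes\operatorname{Aut}(X)\subset O^+(S),\qquad \Gamma=\langle W,\ g_i\ (i\ne11)\rangle .$$

We must prove $\Gamma=G$. By the Torelli theorem, $G$ contains every element of $O^+(S)$ that is trivial on $S^*/S$.

The stabilizer $H$ of $h$ in $\operatorname{Aut}(X)$ is the monomial group, of order 1536. It lies in $\Gamma$, because $g_1,g_2$ generate $\mathfrak S_4$ modulo diagonal maps and $(g_2g_1)^3=\mathrm{diag}(1,-\sqrt{-1},1,1)$.

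Take isotropic vectors $e,e'$ with $e\cdot e'=2$. Take pairwise orthogonal vectors $l_1,\dots,l_4$, $m_1,\dots,m_4$, $n_1,\dots,n_4$, $\zeta_1,\dots,\zeta_6$ of norm $-2$, orthogonal to $e,e'$. The first twelve are the *basic roots*.

The symbol $(a,a'|l|m|n|\zeta)$ denotes **half** the vector with these coordinates. Thus
$$(a,a'|c)\cdot(b,b'|d)=\tfrac12\Big(ab'+a'b-\sum c_kd_k\Big).$$
We abbreviate entries $\pm1$ to $\pm$.

Let $u(0),u(2),u(4),u(6)$ be $(1,0),(0,1),(-1,0),(0,-1)$. For given $i,j$, put $d=i-j$, $s=i+j$ and
$$c=\big((-1)^{(j-1)/2}u(i-1),\ (-1)^{(i-1)/2}u(j-1)\big).$$
Let $(a,a')$ be $(1,0)$ if $4\mid d$, and $(0,1)$ otherwise. Comparing intersection numbers gives $h=e+e'$ and

$$\begin{aligned}
L_{ij}&=(a,a'\,|\,c\,|\,0\,|\,0\,|\,u(d),u(s),0,0),\\
M_{ij}&=(a',a\,|\,0\,|\,c\,|\,0\,|-u(d),0,0,u(s)),\\
N_{ij}&=(a,a'\,|\,0\,|\,0\,|\,c\,|\,0,0,-u(d),-u(s)).
\end{aligned}$$

The 24 lines beginning with $(1,0)$ form six $I_4$ fibres of class $2e$. For such a line $\ell$ put $\bar\ell=e-\ell$. For the other lines put $\bar\ell=e'-\ell$.

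The action of $H$ is read off from its action on the lines. On a block $c$, the shifts $i\mapsto i+2$ and $j\mapsto j+2$ act by
$$c\mapsto(-c_2,c_1,-c_3,-c_4),\qquad c\mapsto(-c_1,-c_2,-c_4,c_3).\tag{1}$$
Let $\kappa\in O(S)$ negate the $n$-block. Negating two of the blocks $l,m,n$ is a diagonal automorphism, so $H\cup\kappa H$ is a group.

Put
$$\omega=(1,-1|{++++}|{++++}|{++++}|{+0-0+0}),\qquad \omega'=(-1,1|{-+--}|{-+--}|{-+--}|{0+0-0+}).$$
Both are even on all lines and odd on $e$. The *class* $[v]=(4\omega\cdot v,\,4\omega'\cdot v)$ identifies $S^*/S$ with $(\mathbb Z/8)^2$, with quadratic form $-(a^2+b^2)/8$. The map $\mathrm{diag}(\sqrt{-1},1,1,1)$ acts by the rotation $(a,b)\mapsto(-b,a)$, and $G$ acts by powers of this rotation.

Let $\Lambda=S+\mathbb Ze$. Since $[e]=(4,4)$, it is $G$-invariant. Let $\chi:\Lambda\to\mathbb F_2$ have kernel $S$. A vector of $\Lambda$ is *lit* if $\chi=1$ on it. The basic roots and the $\bar\ell$ are lit, and the lines are unlit. We say $w\in\Lambda^*$ *induces* $\chi$ if $w\cdot x\equiv\chi(x)$ for all $x\in\Lambda$; an example is $\omega$. The quadratic form shows that
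$$\chi(2y)\equiv y^2\pmod 2\qquad\text{if }y\in\Lambda^*,\ 2y\in\Lambda.\tag{2}$$

**Lemma 1.** *Let $a\in O^+(\Lambda)$ be trivial on $\Lambda^*/\Lambda$. If $aw\equiv w \bmod 2\Lambda$ for some $w$ inducing $\chi$, then $a\in G$.*

*Proof.* Clearly $a$ preserves $S$. Write $aw=w+2v$. Then $w\cdot v=-v^2$ is even, so $v\in S$. For $y\in\Lambda^*$, the number $w\cdot(ay-y)=(a^{-1}w-w)\cdot y$ is even, so $ay-y\in S$. As $S^*=\Lambda^*+\mathbb Zw/2$, the map $a$ is trivial on $S^*/S$. ∎

For $i\ge3$, let $j_i$ be $+1$ on $\langle Z,C+C'\rangle$ and $-1$ on its orthogonal complement. With $B=C+C'$,
$$j_i(x)=(x\cdot Z)B+\big(x\cdot B-\tfrac12B^2\,(x\cdot Z)\big)Z-x .$$
The maps $j_i$ and $g_i$ fix $Z$, agree on the Picard group of the generic fibre, and act by $-1$ on each component group. So they differ by an element of the Weyl group of the fibres. Hence **$j_i\in\Gamma$ for $i\neq11$**.

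## 3. The Keum–Kondō chambers

The vertices of the Petersen graph are the pairs $ij\subset\{1,\dots,5\}$. Disjoint pairs $ij,kl$ are joined by an edge $ij|kl$, whose *colour* is the remaining index.

Take isotropic $e_1,\dots,e_5$ with $e_i\cdot e_j=2$ for $i\ne j$, and put $\rho=\frac12\sum e_i$. For each edge $d$ take $\eta_d$ of norm $-2$, orthogonal to the other $\eta$'s and to the $e_i$. The four *nodes over $ij$* are
$$\tfrac12\Big(\rho-e_i-e_j+\sum_{d\ni ij}\pm\eta_d\Big),\quad\text{with an even number of minus signs.}\tag{3}$$
Distinct nodes have product 0 or 1. Over an edge of colour $m$, the eight nodes form two *squares* (4-cycles), each with sum $e_m$. A node over $ij$ has product 1 with $e_i,e_j$ and is orthogonal to the other $e_m$. We call the $e_m$ *cusps*.

Choose a sign for each basic root. This gives forty roots of $\Lambda$:

- the negatives of the twelve signed basic roots, with the blocks $l,m,n$ over $45,35,34$;
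- the 24 vectors $\ell,\bar\ell$ whose nonzero basic coordinates have the chosen signs, over the *hexagon* of vertices $1k,2k$ ($k=3,4,5$);
- four vectors $o_0,o_L,o_M,o_N$ of the form $(1,1|*|*|*|0)$, over $12$.

Here $o_0$ has the chosen signs in places 3, 4 of every block and zeros elsewhere. The vector $o_L$ has them in places 3, 4 of the $l$-block and places 1, 2 of the other blocks, and similarly for $o_M,o_N$.

The first 36 roots already span $\Lambda$. The forty form a quadruple cover of the Petersen graph in the sense of [Sh, §2.2]. There are exactly two such covers, with discriminant groups $(\mathbb Z/2)^2$ and $(\mathbb Z/4)^2$ (loc. cit.). Ours is therefore the second, which is (3).

Its cusps are $e_1=e$, $e_2=e'$, and the three vectors $\theta=(2,2|*|*|*|0)$ with the chosen signs in two blocks and zeros in the third. Also $\rho=(4,4|\text{signs}|0)$.

We quote the following result, which concerns $\Lambda$ alone.

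**Theorem** ([KK, §3]; see [Sh, §§2–4]). *Consider the hyperplanes $x^\perp$, where $x$ is a root of $\Lambda$ or a primitive vector of $\Lambda^*$ with $-2<x^2<0$. They cut the positive cone into chambers, which $O^+(\Lambda)$ permutes transitively. The walls of one chamber are the vectors $x$ as above with the following invariants, and its root walls are the nodes (3).*

| $x^2$ | $-2$ | $-5/4$ | $-1$ | $-1/2$ | $-1/4$ |
|---|---|---|---|---|---|
| $\rho\cdot x$ | $1$ | $5/2$ | $3$ | $4$ | $9/2$ |
| number | 40 | 64 | 40 | 160 | 320 |

*The chambers are the traces of the Weyl chambers of $II_{1,25}$, in which $\Lambda=(2A_3)^\perp$. The walls are projections of simple roots, and $\rho$ is the projection of the Weyl vector.*

The $2^{12}$ chambers given by our choices of signs are called *standard*. Write $D^x$ for the chamber across the wall $x$ of $D$. We use two general features of this construction [B].

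- **(A)** Walls of $D$ spanning a negative definite space are independent and meet in a face. Join two walls through a point $q\in D$ if they are not orthogonal. Every hyperplane through $q$ is defined by a nonnegative integral combination of the walls in one connected component.
- **(B)** The vector $\rho(D^x)$ is the mirror image of $\rho(D)$ in $x^\perp$. In particular, nodes of $D$ orthogonal to $x$ are nodes of $D^x$.

The chamber is preserved by $\mathfrak S_5$ and by changing the signs of the $\eta_d$ along a cycle. Under these symmetries, its non-root walls are the orbits of

$$\begin{aligned}
y_{5/4}&=\tfrac14\big(\rho-\textstyle\sum\eta_d\big),& y_{1}&=\tfrac12(\rho-e_5+\eta^{(5)}),\\
y_{1/2}&=\tfrac12(e_1+e_2+\eta^*),& y_{1/4}&=\tfrac14\big(\rho+\textstyle\sum\eta_d\big)+\tfrac12(e_5-\eta^{(5)}).
\end{aligned}$$

Here $\eta^{(5)}$ is the sum over the edges of colour 5, and $\eta^*=\eta_{13|25}+\eta_{24|15}+\eta_{14|23}$. We shall also need $w_*=\frac12(e_1-e_2+\eta^*)$.

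**Lemma 2.** *Let $x$ be $e_5$, $w_*$ or one of these four walls. Every isometry of $\Lambda^*/\Lambda$ fixing $x+\Lambda$ is induced by a symmetry of the chamber fixing $x$.*

*Proof.* Put $y=y_{5/4}$. Its image under the sign change along a cycle of length $k$ has product $(k-5)/4$ with $y$. So $y$ and its image $y'$ under a pentagon change are orthogonal generators of $\Lambda^*/\Lambda$. The isometry group consists of their eight signed permutations.

A pentagon change exchanges the two factors, and a hexagon change negates the class of $y$. Odd permutations fix $y$ and negate the class of $y'$, as one sees from a 4-cycle exchanging two complementary pentagons. This settles $e_5$.

For $y_1$, use a transposition and a hexagon without colour 5. In the other cases the stabilizer of $x+\Lambda$ has order two. Use a transposition for $y_{5/4}$ and $y_{1/4}$, and the pentagon $(12,45,13,24,35)$ for $y_{1/2}$ and $w_*$. ∎

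Passing from $D$ to $D^\nu$, for a node $\nu$, is a *move*. A *tile* is the union of all chambers reachable from one chamber by moves. All walls through a cusp are nodes, so each cusp belongs to only one tile.

## 4. Lit nodes

Fix a chamber. By (2), an even number of its cusps are lit, and an even number of the nodes over each vertex are lit. Call a vertex *dark*, *half* or *full* if it has 0, 2 or 4 lit nodes.

For $m\notin v$, let $t_m(v)\in\mathbb F_2$ be $\chi$ of the sum of the two nodes over $v$ in a square of colour $m$. At a half vertex exactly two of the three $t_m(v)$ equal 1. At other vertices all three vanish. We have
$$t_m(ij)+t_m(kl)=\chi(e_m),\qquad t_m(li)+t_m(lj)+t_m(lk)=1,\tag{4}$$
where $i,j,k,l,m$ are distinct. The second relation is (2), applied to the sum of the six nodes involved, which lies in $2\Lambda^*$.

If $e_m$ is lit, (4) gives an index $p(m)\neq m$ such that **$t_m(v)=1$ exactly when $p(m)\in v$**.

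Moves at unlit nodes are realized by $W$. In §§4–5 all moves are at lit nodes. They obey two rules.

- A move at $\nu$ over $ij$ switches the neighbours of $\nu$ between lit and unlit. It replaces $e_i,e_j$ by $e_i+\nu,e_j+\nu$ and keeps the other cusps. It changes $t_i,t_j$ at the three vertices adjacent to $ij$.
- A *double move*, at both lit nodes of a half vertex $v$, switches all four nodes at the two neighbours of $v$ across the colours $m$ with $t_m(v)=1$. It switches no other node.

Call a cusp *good* if it lies in $\Gamma e$. A *pair* consists of two lit cusps $e_i,e_j$ of one chamber. It is *linked* if both or neither are good. Its *free vertices* are the three vertices disjoint from $ij$, and moves over them keep the pair.

A free vertex is half exactly when it contains $p(i)$ or $p(j)$. So 0, 2 or 3 free vertices are half. A *Fermat pair* is a pair whose free vertices are all full, such as $(e,e')$.

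**Lemma 3.** *The group $G$ is transitive on lit cusps and on Fermat pairs. An element of $G$ taking some good cusp to a good cusp lies in $\Gamma$.*

*Proof.* Let $x$ be a lit cusp. By Lemma 2, $ax=e$ for some $a\in O^+(\Lambda)$ trivial on $\Lambda^*/\Lambda$. Both $a\omega$ and $\omega$ are odd on $e$. So there is $d\in\Lambda\cap e^\perp$ with $d\equiv\omega-a\omega \bmod 2\Lambda$. Comparing norms shows that $a\omega\cdot d+d^2/2$ is even. Hence the Eichler transvection
$$T(v)=v+(v\cdot e)d-\big(v\cdot d+\tfrac12d^2\,(v\cdot e)\big)e$$
satisfies $Ta\omega\equiv\omega\bmod2\Lambda$. By Lemma 1, $Ta\in G$, and $Tax=e$.

Now let $(e,x)$ be a Fermat pair. Each of the six squares with sum $e$ has two lit nodes $\alpha,\alpha'$ orthogonal to $x$, an unlit node $\beta$, and a lit node $\beta'$. The unlit roots
$$\beta,\quad\beta'+\alpha,\quad\beta+\alpha+\alpha',\quad\beta'+\alpha'$$
form an $\tilde A_3$ diagram with sum $2e$, and each has product 1 with $x$. These 24 roots form a base of the affine root system of $S\cap e^\perp$. An element of $W$ fixing $e$ therefore carries them to the 24 lines in the fibres of $|2e|$. It carries $x$ to $e'$, the only isotropic vector having product 1 with all these lines.

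It follows that the stabilizer of $e$ in $G$ lies in $WH\subset\Gamma$. This gives the last assertion. ∎

Thus it suffices to prove that **every lit cusp is good**. Note also that a $G$-translate of a pair of good cusps is linked.

Suppose that only $e_1,e_2$ are lit and that none of their free vertices is half. Then $12$ is not half, and the six hexagon vertices are half. The hexagon edges on which $t$ vanishes form a perfect matching. Call a matching edge *closed* if its four lit nodes form a square, and *open* otherwise. A move at one end makes the other end dark if the edge is closed, and full if it is open.

Consider such a chamber that is standard, and a lit node $\nu$ over the hexagon. Renumber so that $\nu$ lies over $13$ and the matching is
$$13|25,\qquad 24|15,\qquad 14|23.\tag{5}$$
Call the lit cusp $e_3+\nu$ *exceptional* if $13|25$ and $24|15$ are both closed.

**Lemma 4.** *The lit cusps of standard chambers and the exceptional cusps are good.*

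*Proof.* For $i=3,5,6$ we list pairwise orthogonal roots $\alpha$ of $S$, orthogonal to $Z$ and $C+C'$. The map $\tau_i(x)=j_i(x)-\sum(x\cdot\alpha)\alpha$ then lies in $\Gamma$.

- $i=3$: $Z-N_{77}$, $L_{33}$, $Z-L_{57}-M_{57}$, $Z-L_{75}$, $N_{53}$, $h-L_{77}-N_{57}$, $(1,1|{+-00}|{+-00}|{00-+}|0)$.
- $i=6$: $Z-M_{33}$, $L_{13}+M_{71}+N_{35}$, $M_{71}$, $h-L_{33}-M_{77}$, $h-M_{35}-L_{71}$, $Z-h+L_{33}+M_{11}$, $(1,1|{00++}|{--00}|{-+00}|0)$, $Z-(1,1|{00++}|{00--}|{00+-}|0)$.
- $i=5$: $Z-M_{73}$, $M_{31}+L_{17}+L_{13}+M_{57}+L_{35}$, $L_{17}+L_{13}+M_{57}$, $L_{13}$, $Z-N_{35}$, $Z-N_{71}$, and
$$\begin{gathered}(3,4|{-3},1,1,-1|1,1,0,-2|\pm(1,0,0,1)|{-1},-1,0,1,-2,1),\\ (2,3|{-2},2,0,0|0,1,0,-1|0|{-1},0,0,0,-2,1),\\ (4,5|{-4},2,2,0|1,2,-1,-2|0|{-1},0,0,2,-2,1).\end{gathered}$$

*Standard cusps.* By (1), $H$ carries any $\theta$ to $(2,2|0|{++++}|n|0)$, where $n$ is one of
$${++++},\quad{++--},\quad{+++-},\quad{-+++}.$$
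Only the last two are lit, and the permutation $(x_0x_2)(x_1x_3)$ exchanges them. So it suffices to find one good $\theta$.

The map $k(x)=(\sqrt{-1}x_2:x_1:x_3:-\sqrt{-1}x_0)$ sends $L_{ij},M_{ij},N_{ij}$ to $M_{j+2,2-i},N_{4-i,j},L_{2-j,2-i}$. We compute
$$\begin{aligned}
\tau_3e&=(3,3|0,-2,-1,-1|0,0,0,-2|0,0,0,2|{+--+00}),\\
k\tau_3e&=(3,3|0,-2,0,0|1,-1,0,-2|0,0,0,2|{+-00--}),\\
\tau_3k\tau_3e&=(2,2|{+---}|0|{+--+}|0).
\end{aligned}$$

*Exceptional cusps.* Normalize the unlit cusp $\theta=e_3$ as above. The edge $24|15$ is closed only for $n={++++}$. The edge at $\nu$ is then closed exactly when $\nu=\bar L_{ij}$ with
$$ij\in\{11,17,71,77,33,35,53,55\}.$$
The transpositions $(x_0x_1)$, $(x_2x_3)$ and the negation of the $l$-block fix $\theta$ and permute these eight roots transitively. So the exceptional cusps form one orbit under $H\cup\kappa H$. Now
$$\tau_6e'=(2,2|0|{----}|{++++}|0)+\bar L_{17},$$
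$$\tau_5z=\kappa z\quad\text{for } z=(2,2|{-++-}|{++--}|0|0)+\bar N_{31}.$$
Both $\tau_6e'$ and $z$ are exceptional: all matching edges are closed for the signs ${++++}|{----}|{++++}$ and ${-++-}|{++--}|{+-+-}$. The first identity shows that $z$ or $\kappa z$ is good. The second shows that both are. ∎

## 5. Linking the cusps of a tile

Call a chamber *special* if some $w\in\Lambda^*$ inducing $\chi$ has $w^2=-5/2$ and $w\cdot\rho=0$.

Write such a vector as $w=\frac12(\sum a_me_m+\sum b_d\eta_d)$. Pairing with cusps and nodes shows that the coefficients are integers, with
$$\sum a_m=0,\qquad\sum a_m^2+\sum b_d^2=5,\qquad\sum_{d\ni ij}b_d\equiv a_i+a_j\pmod2.$$
There are two kinds of solution.

- *Matching type.* Up to symmetry, $w=w_*$. The only lit cusps are $e_1,e_2$, which we call a *special pair*. The lit nodes form three squares over a matching of the hexagon. The value of $w$ on them is $+1$ over $1k$ and $-1$ over $2k$.
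- *Pentagon type.* Here $w=\frac12\sum\pm\eta_d$, summed over a pentagon. No cusp is lit. Each pentagon vertex has two lit nodes, with values $+1$ and $-1$. Lit nodes over adjacent vertices meet exactly when their values differ.

In both cases:

**(C)** *The vector $w$ is orthogonal to every unlit node, and there are no seven pairwise orthogonal lit nodes.*

**Proposition 5.** *Every pair in a nonspecial chamber is linked.*

*Proof.* **Step 1: two free vertices are half.** Number the pair $(e_1,e_3)$, with $45$ the free vertex that is not half and $p(1)=2$. A move over $24$, if needed, makes $e_2$ lit. Then $p(2)\in\{1,3\}$. One move over each of $24,25$ exchanges these two values, so we may assume $p(2)=1$.

Now $34$ and $35$ are not half. Double moves over $25$ and $24$ make them full. If $45$ is full, then $(e_1,e_2)$ is a Fermat pair, and Lemmas 3 and 4 apply. Thus:

$(*)$ *A pair with one full and two half free vertices is linked.*

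If $45$ is dark, number the fourth lit cusp $e_4$. Then $(e_1,e_4)$ is linked by $(*)$, and $(e_3,e_4)$ has three half free vertices. So this case reduces to Step 2.

**Step 2: three free vertices are half.** Number the pair $(e_2,e_3)$, with $p(2)=1$ and $p(3)=4$. Make $e_1$ unlit, by a move over $14$ if needed. Then make a trial move over the half vertex $13$. This lights the first cusp and changes $t_1(45)$ from 1 to 0, so $p(1)\in\{2,3\}$.

Moves over $14,15$ commute with the trial move and keep our pair. As in Step 1, use them to get $p(1)=2$ with $34,35$ full. One of the two choices of trial move makes $45$ full. By Lemma 3, our pair is therefore a $G$-translate of $(e_2,e_3+\nu)$, where the $e_i$ are now the cusps of a standard chamber, $e_3$ is unlit, and $\nu$ lies over $13$.

We show that $e_3+\nu$ is good. After a move over $45$ orthogonal to $\nu$, if needed, only $e_1,e_2$ are lit. Number the matching as in (5).

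- *The edge $13|25$ is open.* Move at $\nu$ and then over $45$. Now $25,35$ are full, and $(*)$ links the cusps numbered 2, 4 and those numbered 4, 3.
- *The edge $13|25$ is closed and $24|15$ is open.* Make $12$ full, if needed, by moving at both nodes over $45$ orthogonal to $\nu$. Let $\nu'$ be the lit node over $24$ orthogonal to $\nu$. By the previous case, $e_4+\nu'$ is good. Move at $\nu$, at $\nu'$, and then over the full vertex $15$. As $12$ is full, $(*)$ links the cusps numbered 4, 5 and those numbered 5, 3.
- *Both edges are closed.* Then $e_3+\nu$ is exceptional, and Lemma 4 applies.

**Step 3: no free vertex is half.** Number the pair $(e_1,e_2)$. Suppose a third cusp is lit, or becomes lit after a move over a full free vertex. Then Steps 1 and 2 link it to both $e_1$ and $e_2$.

Otherwise only $e_1,e_2$ are lit and the free vertices are dark. Suppose some matching edge, say $13|25$, is open. Take lit nodes $\nu,\nu'$ over its ends. The chambers reached by moving at $\nu$, at both, and at $\nu'$ give the chain of pairs
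$$e_2,\quad e_3+\nu,\quad e_5+\nu',\quad e_1 .$$
These pairs have the half free vertices $14$, $14$ and $23$ respectively, so they are linked.

If all matching edges are closed, an image of $w_*$ under a symmetry agrees with $\chi$ on the 36 nodes not over $12$. These span $\Lambda$, so the chamber is special. ∎

The *attached cusps* of a chamber are its lit cusps, if it has any. Otherwise they are the lit cusps of the chambers one move away. Call a nonspecial chamber *good* if its attached cusps are good.

**Corollary 6.** *The attached cusps of a nonspecial chamber are all good or all not good. Hence a move between nonspecial chambers preserves goodness. If all special pairs are linked, then the lit cusps of any tile are all good or all not good.*

*Proof.* Suppose $D$ has no lit cusp. By (4), its half vertices contain a cycle, so at least five vertices are not dark. Any five or more edges of $K_5$ form a connected graph. So it suffices to compare moves at lit nodes $\nu,\nu'$ over intersecting pairs, say $12$ and $13$.

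The chambers $D^\nu$ and $D^{\nu'}$ are not special, since no move from a chamber of matching type leaves all cusps unlit. Each shares a lit cusp with $D^{\nu\nu'}$. If $D^{\nu\nu'}$ is special with vector $w$, then $w\cdot\nu=-w\cdot\nu'$, so $D$ is special too. This proves the first assertion. If special pairs are linked, the same argument applies to every chamber.

Finally, two chambers related by a move share an attached cusp. ∎

## 6. Special pairs

We reach special pairs through neighbouring tiles, using $g_3,g_4,g_7,g_9,g_{10}$. A wall of norm $-5/4$ of a standard chamber has the form
$$\langle\alpha,\beta,\gamma;\,s_1\dots s_6\rangle=\tfrac12(h+\alpha+\beta+\gamma)+\tfrac14\textstyle\sum s_k\zeta_k ,$$
with signs $s_k$ and one signed basic root from each block.

For $i=4,7,9,10$ we give a standard chamber $D$ and moves $\nu_1,\dots,\nu_r$. They lead to $D_i=\pi D$, where $\pi=r_{\nu_1}\cdots r_{\nu_r}$. **The wall $\pi x$ of $D_i$ is named $x$**, and a basic root names the node proportional to it.

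In each case $C$ is a node of $D_i$, and the eighteen listed walls are orthogonal to $Z$ and $C$. By (A), they are the walls through $q=C+cZ$, for $c$ slightly greater than 2. Dashes join non-orthogonal walls, and binary strings record $\chi$.

**$i=4$.** Signs ${+-++}|{----}|{++-+}$; moves $\bar L_{17},\bar L_{31}$.

- $L_{37}$ – $\bar M_{77}$ – $m_4$ – $M_{17}$ (0110).
- $o_N$ – $n_3$ – $N_{15}$ – $\bar L_{17}$ (1111).
- $o_L$ – $n_2$ – $N_{77}$ – $\bar L_{31}$ (1111).
- $m_3$ – $\bar M_{35}$ – $\bar N_{17}$ – $\bar L_{73}$ (1111).
- The isolated walls $y=\langle-l_2,-m_1,n_1;{+--+-+}\rangle$ and $y'=\langle l_4,-m_1,n_4;{+-++-+}\rangle$.

**$i=7$.** Signs ${-+-+}|{-+-+}|{--++}$; moves $\bar M_{75},L_{13}$.

- $M_{31}$ – $N_{13}$ – $n_1$ – $\bar N_{15}$ – $M_{55}$ – $L_{55}$ – $M_{77}$ (0011000).
- $o_0$ – $l_4$ – $\bar L_{33}$ – $\{l_2,\bar M_{11}\}$ (10111).
- $n_2$ – $a$ – $b$ – $\bar M_{57}$, where $a=\langle-l_3,-m_3,-n_2;{---++-}\rangle$ and $b=\langle-l_1,-m_3,n_4;{-+-+--}\rangle$.
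- $y$ – $\mu$, where $y=\langle-l_1,-m_3,n_3;{--+++-}\rangle$ and $\mu=(1,1|0|{00-+}|0|{00-+00})$.

**$i=9$.** Signs ${++++}|{--++}|{+-+-}$; move $\bar L_{33}$.

- $M_{13}$ – $N_{57}$ – $M_{75}$ – $L_{53}$ – $N_{11}$.
- $\bar N_{13}$ – $L_{11}$ – $\bar M_{73}$ – $\bar N_{55}$ – $M_{51}$.
- $n_2$ – $\{\bar N_{77},\bar N_{31},o_L\}$.
- $y$ – $o_0$, where $y=\langle l_1,-m_1,n_1;{--++--}\rangle$.
- $a$ – $b$, where $a=\langle l_3,m_3,n_1;{-+++--}\rangle$ and $b=\langle l_4,m_4,n_1;{+-++--}\rangle$.

**$i=10$.** Signs ${+-++}|{+-++}|{+-+-}$; moves $\bar M_{73},\bar N_{13},\bar N_{31},L_{37}$.

- $n_3$ – $N_{11}$ – $L_{53}$ – $M_{75}$ – $\{L_{75},m_2\}$.
- $\bar L_{55}$ – $\bar M_{55}$ – $m_1$ – $\bar M_{17}$ – $\{\bar L_{17},m_4\}$.
- $\mu$ – $y$ – $n_2$, where $\mu=(1,1|{+-00}|0|0|{0000--})$ and $y=\langle l_4,m_3,-n_2;{-+----}\rangle$.
- $\mu'$ – $y'$ – $\bar L_{73}$, where $\mu'=(1,1|{00++}|0|0|{0000--})$ and $y'=\langle l_1,m_3,-n_4;{-+-+--}\rangle$.

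The moves are orthogonal to the non-root walls crossed below. By (B), they can also be made on the far side of those walls.

We use (C) to see that the chambers met there are not special. Start with the basic roots orthogonal to the crossed walls. At each move, delete the neighbours of the moving node and add that node. This maintains a set of pairwise orthogonal lit nodes, of at least the following sizes.

| $i$ | walls crossed | sizes |
|---|---|---|
| 4 | $y$ or $y'$ | 9, 8, 7 |
| 7 | any in the span of $y,\mu$ | 8, 8, 7, and 7 after a further move at $\bar N_{15}$ |
| 9 | $y$ | 9, 8 |
| 10 | $\mu$ or $\mu'$ | 10, 9, 8, 7 (the last move is treated separately) |

**Lemma 7.** *If $D$ is standard and $y$ is a wall of norm $-5/4$, then $D^y$ is good.*

*Proof.* The standard chambers with wall $y$ differ by moves at nine orthogonal lit nodes. So the assertion depends only on the $H$-orbit of $y$. There are $64\cdot2^3=512$ such walls.

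Put $y_0=\langle-l_2,-m_4,n_4;{+--+--}\rangle$, of class $(1,-3)$. The wall $y$ in the list for $i=4$ has class $(1,3)$. The stabilizer in $H$ of either wall has order at most 6. Indeed, it fixes a coordinate index (1 and 0 respectively), and by (1) it contains no nontrivial diagonal map. So there are exactly two orbits, distinguished by the class up to rotation.

For either sign $s$ we compute
$$\tau_3(4,4|{+---}|{+},{-},s,{-}|{+--+}|0)=(4,4|{+---}|{+},{-},-s,{-}|{+--+}|0)+4y_0.\tag{6}$$
By (B), $\tau_3$ carries a standard chamber to a chamber $D^{y_0}$ with $D$ standard. This settles the orbit of $y_0$.

Now take $i=4$. The four patterns are palindromes, so the longest element of $W(4A_4)$ is a product of reflections in unlit roots. Its product with $j_4$ permutes the sixteen nodes and negates $y,y'$. Hence it carries $D_4^{y'}$ to $D_4^{y}$. As $[y']=(-1,3)$, the chamber $D^{y'}$ is good. So are $D_4^{y'}$, $D_4^y$ and $D^y$ in turn. ∎

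**Lemma 8.** *If $D$ is standard and $\mu$ is a wall with $\mu^2=-1$ and $h\cdot\mu=2$, then $D^\mu$ is good.*

*Proof.* These walls are the sixteen vectors $(1,1|{\pm\pm00}|0|0|{0000\pm\pm})$ and their images under coordinate permutations. The diagonal maps permute the sixteen transitively. As in Lemma 7, it suffices to treat the data for $i=7$.

Put $y'=y+\mu$, of norm $-5/4$. By (A), the hyperplanes through the face $y^\perp\cap\mu^\perp$ are those of $y,y',\mu$.

Since $[y]=(3,1)$, some element of $H$ carries $y_0$ to $y$. The map $k$ fixes $y_0$ and cycles the blocks, so we may assume this element preserves the $m$-block. It then sends $m_3$ to $\pm m_4$.

A suitable $s$ in (6) now gives a standard chamber $\tilde D$ with walls $y,\mu$, such that $\tilde D^y$ is a $\Gamma$-translate of a standard chamber. By Lemma 7, $\tilde D^{yy'}$ is good. Moves at the eight basic roots orthogonal to $y,\mu$, followed by the listed moves, show that $D_7^{yy'}$ is good.

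Multiply $j_7$ by the following elements, each a product of reflections in unlit roots:

- the longest element of $W(A_7)$ times the reflection in its middle node $\bar N_{15}$;
- the longest element of $W(D_5)$;
- the reflections in $a+b$ and in the sum of the four walls of that component.

The product preserves the cones of the second and third components and negates $y,\mu$. It carries the cone of the first component across $\bar N_{15}$. So it sends $D_7^{yy'}$ to the neighbour of $D_7^\mu$ across $\bar N_{15}$. Undoing the three moves shows that $D^\mu$ is good. ∎

**Proposition 9.** *All special pairs are linked.*

*Proof.* If $w$ is the vector of a special chamber, then $[w/2]$ is $(1,2)$ or $(-1,2)$ up to rotation. By Lemmas 2 and 1, special pairs with the same class are $G$-equivalent. So we need one special pair of good cusps for each class. Put
$$\begin{aligned}
w_9&=(3,3|{++++}|{--++}|{+-+-}|{-1},0,1,2,-1,-2),\\
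w_{10}&=(3,5|1,-1,1,3|{--++}|{+-+-}|{-1},0,-1,0,-3,-2).
\end{aligned}$$
These induce $\chi$, have norm $-5/2$, and are orthogonal to the corresponding $Z$ and $C$. Their halves have classes $(-1,2)$ and $(1,2)$.

Fix $i\in\{9,10\}$. Write $w=w_i$, and $f(E)=w\cdot\rho(E)$ for a chamber $E$.

- For $i=9$, $f(D_9)=5$, and $w$ takes the values $-\frac14,0,-\frac14,\frac14$ on $y,o_0,a,b$.
- For $i=10$, $f(D_{10})=6$. The values of $w$ are $\frac12,-\frac14,0$ on $\mu,y,n_2$, and $-\frac12,\frac34,-1$ on $\mu',y',\bar L_{73}$.

*Uniqueness.* Suppose $w'\ne\pm w$ has norm $-5/2$, induces $\chi$, and is orthogonal to $Z,C$. Then one of the vectors $x=(w\pm w')/2\in\Lambda^*$ has $-5/4\le x^2<0$ and $w\cdot x=x^2$.

By (A), the non-root hyperplanes through $q$ for $i=9$ are those of $y,y+o_0,a,b$. For $i=10$ they are those of $\mu,y,y+\nu,y+\mu,y+\mu+\nu$, for each component $\mu$ – $y$ – $\nu$. All these vectors $x$ satisfy $|w\cdot x|\le\frac34<|x^2|$. So no such $w'$ exists.

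Let $\mathcal C$ be the orbit of $D_9^y$, respectively $D_{10}^{\mu'}$, under the finite group generated by the reflections in the listed nodes. The section $C$ and the components of $Z$ are nodes of $D_i$. So in every chamber of $\mathcal C$, and in $D_{10}^\mu$, both $C$ and $Z$ are sums of unlit nodes. By (C) and uniqueness, such a chamber is special exactly when $f=0$.

*Good chambers on both sides.* For $i=9$, the chamber $D_9^y$ is good by Lemma 7, and has $f=4$. The roots $o_0$ and $a+b$ are unlit. The product of $j_9$ with their reflections exchanges $-y$ with $y+o_0$, exchanges $a$ with $b$, and negates $w$. It sends $D_9^y$ to a good chamber of $\mathcal C$ with $f=-4$.

For $i=10$, the chambers $D_{10}^{\mu}$ and $D_{10}^{\mu'}$ have $f=9$ and $f=3$. They are therefore nonspecial, and good by Lemma 8. In each component $\mu$ – $y$ – $\nu$, the vectors $\mu$, $\nu$ and $2y+\mu+\nu$ are orthogonal, and the last is an unlit root orthogonal to $w$. The product of $j_{10}$ with the reflections in these two roots sends $D_{10}^\mu$ to a good chamber of $\mathcal C$ with $f=-9$.

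*Crossing $f=0$.* A move within $\mathcal C$ at a node $\nu$ changes $f$ by $w\cdot\nu$. By Cauchy–Schwarz, $|w\cdot\nu|\le2$. Equality is impossible, since $r_\nu w$ would contradict uniqueness.

From any chamber of a finite reflection group, moves that increase $f$ lead to its maximum, and the maximizing chambers are joined by moves that keep $f$. So the chambers of $\mathcal C$ with $f>0$ are connected by moves, and all are good. The same holds for $f<0$. An increasing path now passes through a special chamber $E$ with nodes $\nu_\pm$, where $w\cdot\nu_\pm=\pm1$ and both $E^{\nu_\pm}$ are good.

If $E$ is of matching type, these two neighbours contain its two lit cusps, and we are done.

Suppose $E$ is of pentagon type. Lit nodes of equal value over adjacent vertices are orthogonal, and moving at both gives a chamber with four lit cusps, which is nonspecial. Going round the pentagon, we find that $E^\nu$ is good for every lit $\nu$. Now move at two nodes of opposite values over distinct nonadjacent vertices. The result is of matching type with vector $w$, and both its lit cusps are good. ∎

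Call a tile *good* if its lit cusps are good. By Corollary 6, **the tile $\Omega$ containing the standard chambers is good**. By Lemma 3, an element of $G$ carrying a good tile to a good tile lies in $\Gamma$.

## 7. Passing between tiles

The *kind* of a non-root wall $y$ consists of its norm and its class $[y]$ up to rotation. If $y$ induces $\chi$, we use $[y/2]$ instead. The form $-(a^2+b^2)/8$ allows nine kinds.

| norm | classes |
|---|---|
| $-5/4$ | $(1,3)$, $(1,-3)$ |
| $-1$ | $(2,2)$ |
| $-1/2$ | $(2,0)$, $(2,4)$, or $[y/2]=(1,0)$, $(1,4)$ |
| $-1/4$ | $(1,1)$, $(3,3)$ |

**Lemma 10.** *The nodes orthogonal to a non-root wall $y$ form a connected graph containing an induced $E_6$. Modulo $2\Lambda$, they span $\{x\in\Lambda:x\cdot y\text{ even}\}$.*

*Proof.* Use the four representatives in §3. Each has product 0 or 1 with every node. Call the nodes with product 1 *marked*.

For $y_{5/4}$ and $y_1$, an unmarked node has an unmarked neighbour across each edge not of colour 5. These edges form a connected graph containing an induced $E_6$ of the Petersen graph, and this $E_6$ lifts. Two unmarked nodes over a vertex $i5$ have a common unmarked neighbour, which gives connectedness.

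For $y_{1/4}$, the graph is $K_4$ with every edge subdivided three times. For $y_{1/2}$, it has girth 8 and consists of three octagons, any two joined by two edges. This proves the first assertion.

For the second, work modulo $2\Lambda$ and the unmarked nodes. We show that the quotient is cyclic. A square of colour $m$ has $y\cdot e_m$ marked nodes, and their sum is congruent to $e_m$.

- For $y_{5/4}$ and $y_1$, squares of colour $m\le4$ have one marked node. They identify all marked nodes.
- For $y_{1/2}$, we may ignore the nodes over $12$. The other marked nodes are congruent to $e_1$ or $e_2$. The two hexagon edges of colour 3 give $e_3\equiv0$ and $e_3\equiv e_1+e_2$.
- For $y_{1/4}$, marked nodes over vertices not containing 5 are congruent to $e_5$. The three marked nodes $\nu_j,\nu_k,\nu_l$ over $i5$ satisfy $e_j\equiv\nu_j+e_5\equiv\nu_k+\nu_l$. So any three of $e_1,\dots,e_4$ sum to zero. Hence all four vanish, and $\nu_j\equiv e_5$. ∎

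Put $Q(x)=x^2/2 \bmod 2$ on $\Lambda/2\Lambda$.

**Lemma 11.** *Let a connected set of nodes containing an induced $E_6$ span $U\subset\Lambda/2\Lambda$, and let $P$ be its reflection group. Let $u\in\Lambda^*/2\Lambda$ and $d\in U$ satisfy $Q(d)=u\cdot d$. If neither $u$ nor $u+d$ is orthogonal to $U$ mod 2, then $u+d\in Pu$.*

*Proof.* Let $\Delta$ be the set of $\delta\in U\setminus\operatorname{rad}U$ with $Q(\delta)=1$. First assume that every $\delta\in\Delta$ is a $P$-image of a node. Then $P$ contains each transvection $T_\delta(u)=u+(u\cdot\delta)\delta$.

Suppose $Q(d)=0$. The conditions $u\cdot\delta=(u+d)\cdot\delta=1$ define a nonempty affine subspace of $U$ of codimension at most 2. The bilinear form on $U$ has rank at least 6, so $Q=1$ on at least a quarter of this subspace. That is at least $|U|/16$ vectors, while $|\operatorname{rad}U|\le|U|/64$. So we can choose $\delta$ in it with $\delta,\delta+d\in\Delta$. Then $T_{\delta+d}T_\delta u=u+d$.

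Suppose $Q(d)=1$. If $d\notin\operatorname{rad}U$, use $T_d$. Otherwise apply some $T_\delta$ with $u\cdot\delta=1$, which reduces to the previous case.

The assumption holds for $E_6$, whose 36 positive roots give all of $\Delta$. It persists when we add an adjacent node $\nu\notin U$. Indeed, the case already proved, with $u=\nu$, reaches every nonradical $\nu+d$ with $Q=1$. The remaining new elements are the $d\in\operatorname{rad}U$ with $Q(d)=d\cdot\nu=1$, and these equal $T_\nu(\nu+d)$. ∎

**Proposition 12.** *Suppose one wall of a given kind separates two good tiles. Then every wall of that kind leads from a good tile to a good tile.*

*Proof.* Let $y,y'$ be walls of the same kind of chambers $D,D'$ in good tiles. After applying an element of $H$, we may assume their classes are equal. By Lemma 2, some $a$ trivial on $\Lambda^*/\Lambda$ carries $(D',y')$ to $(D,y)$. Let $P$ be the reflection group of the nodes of $D$ orthogonal to $y$. We find $\pi\in P$ with $\pi a\in G$.

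If $y'$ induces $\chi$, then $ay'\equiv y'\bmod2\Lambda$, and Lemma 1 allows $\pi=1$.

Otherwise put $d=a\omega-\omega\in\Lambda$. Then $d\cdot y=\omega\cdot(y'-y)$ is even, and $Q(d)\equiv\omega\cdot d$. By Lemma 10, $d$ lies in the span $U$ of the nodes orthogonal to $y$. Neither $\omega$ nor $a\omega$ is orthogonal to $U$, because neither $y$ nor $y'$ induces $\chi$. Lemmas 11 and 1 now give $\pi$.

The element $\pi a$ carries a good tile to a good tile, so it lies in $\Gamma$. It sends $(D')^{y'}$ to $\pi(D^y)$, which is in the tile of $D^y$. ∎

Lemmas 7 and 8 settle the three kinds of norm $-5/4$ and $-1$. Call the other six kinds *short*. They are represented by the following vectors $y\in\Lambda^*$, each orthogonal to the $Z$ and $C$ of $g_i$. The last column is $N=\rho\cdot Z$ for a standard chamber whose signs agree with the coordinates of $Z$.

| $i$ | $y$ | class | $N$ |
|---|---|---|---|
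| 8 | $(1,1\vert0\vert0\vert0\vert{0-0+0-})$ | $(0,-2)$ | 13 |
| 12 | $(2,1\vert0\vert{0+0+}\vert{00-+}\vert{000+00})$ | $(2,4)$ | 8 |
| 13 | $(2,1\vert{00-0}\vert{00+0}\vert{00-0}\vert\frac12({+-+-+-}))$ | $(-1,1)$ | 12 |
| 14 | $(2,1\vert{+000}\vert{0-00}\vert{00-0}\vert\frac12({+---++}))$ | $(-3,3)$ | 12 |
| 15 | $(3,3\vert{+-+-}\vert{-+-+}\vert{+-+-}\vert{-1},0,-1,-2,-1,0)$ | $[y/2]=(1,0)$ | 13 |
| 16 | $(3,3\vert{----}\vert{-+-+}\vert{++++}\vert1,0,1,0,-1,2)$ | $[y/2]=(1,4)$ | 13 |

Fix a row. Put $q=C+cZ$ with $c>2$ irrational. This class is nef.

*The point $q$ lies in $\Omega$.* Every line is a node of a standard chamber. Each conic $R_j$ is a sum $\bar\ell+\bar\ell'$ with $\bar\ell\cdot\bar\ell'=1$. So the reflections in $C$ and in the components of $Z$ preserve $\Omega$.

Suppose a generic segment from an ample point of $\Omega$ to $q$ leaves $\Omega$ at a point $x\ne q$, through a non-root wall $b$. Then $x$ is ample and $b\cdot q<0$. The wall $b$ is nonnegative on the nodes of its chamber, hence on all of $\Omega$. For each curve $R$ above,
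$$0\le b\cdot r_Rx=(x\cdot R)(b\cdot R).$$
So $b\cdot R\ge0$, and $b\cdot q\ge0$, a contradiction.

*Only one short hyperplane passes through $q$.* A short vector is the projection of a root of $II_{1,25}$ that meets both copies of $A_3$. Two short hyperplanes through $q$ would give an irreducible root system $\Phi\perp Z$ of rank 8, in which $2A_3$ lies in two irreducible subsystems of rank 7. This excludes $A_8$. So $\Phi$ is $D_8$ or $E_8$, with Coxeter number at least 14.

The Weyl vector takes a nonzero integer value on every root of the affine system $\Phi+\mathbb ZZ$. Expanding $Z$ in the simple roots on which it is positive gives $N\ge14$, contrary to the table.

**Proof of the theorem.** For each row, take a chamber $D\subset\Omega$ containing $q$. The map $j_i\in\Gamma$ fixes $q$ and reverses every hyperplane through $q$. So a generic segment from $D$ to $j_iD$ near $q$ crosses each of these hyperplanes once. Both ends lie in good tiles. Every crossing except that of $y^\perp$ is at a root or at a wall of a kind already settled. Hence $y^\perp$ separates two good tiles.

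Proposition 12 now applies to all nine kinds, so every tile is good. Thus $ge$ is good for every $g\in G$, and Lemma 3 gives $G=\Gamma$. Dividing by $W$ proves the theorem. ∎
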